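# Weak convergence of log-concave densities: a proof from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schuhmacher, Hüsler and Dümbgen proved that weakly convergent log-concave densities converge uniformly on closed sets of continuity points of the limit, and also in exponentially weighted total variation. We derive their theorem, at full strength, from one elementary inequality between two log-concave functions. The inequality is proved by integrating over a single ball.

## 1. The theorem

Write $B(x,r)$ for the open Euclidean ball in $\mathbb R^d$ (empty if $r\le0$), and $|B|$ for its volume. A function $g:\mathbb R^d\to[0,\infty)$ is *log-concave* if
$$g(tx+(1-t)y)\ge g(x)^t g(y)^{1-t}\qquad(x,y\in\mathbb R^d,\ 0<t<1).$$
No semicontinuity is assumed. A function $A:\mathbb R^d\to\mathbb R$ is *sublinear* if $A(x+y)\le A(x)+A(y)$ and $A(tx)=tA(x)$ for all $x,y$ and $t\ge0$.

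**Theorem** ([SHD, Theorem 2.1]). *Let $P,P_1,P_2,\dots$ be probability measures on $\mathbb R^d$ with log-concave densities $f,f_1,f_2,\dots$, and suppose that $P_n\to P$ weakly.*

*(i) $f_n\to f$ uniformly on every closed set of continuity points of $f$.*

*(ii) If $A$ is sublinear and $e^{A(x)}f(x)\to0$ as $\|x\|\to\infty$, then*
$$\int e^{A}f<\infty\qquad\text{and}\qquad\int e^{A}\,|f_n-f|\to0 .$$

## 2. Earlier proofs, and what is new

**Earlier proofs.** The only proof of the full statement that I know is the original one. It rests on six lemmas (Lemmas 3.1–3.3 and 4.1–4.3 of [SHD]). Their proofs use Dirichlet distributions on simplices, simplex subdivisions, determinants, singular values and a Neumann series. Interior points of the support, boundary points and infinity each need a separate argument.

Cule and Samworth [CS, Proposition 2] independently proved almost everywhere convergence, part (ii) for weights $A(x)=a\|x\|$, and weighted uniform convergence when $f$ is continuous everywhere. They also derive the log-concavity of $f$ rather than assuming it. Their proof uses the uniformity of weak convergence over all convex sets, Lebesgue's differentiation theorem, a three-case analysis, and the theorem that pointwise convergent concave functions converge locally uniformly.

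Later work covers parts or variants of the theorem.

- Han and Wellner [HW, Theorems 3.6 and 3.7] treat $s$-concave densities with polynomial weights. They too handle the interior, the boundary and the tails separately.
- Meckes and Meckes [MM, Proposition 1] bound total variation in terms of the bounded Lipschitz distance for isotropic log-concave measures, using a quoted smoothing estimate. This gives the isotropic case of (ii) with $A=0$.
- The convergence lemmas in [LSW, Lemma 8] and [CFL, Facts 2.4 and 2.5] start from pointwise or $L^1$ convergence, which here has to be proved.

**What is new.** The contribution is the proof. After a normalization, we show that there are numbers $\varepsilon_n\to0$ such that, for all large $n$,
$$
f(x/t)^t-\frac{\varepsilon_n}{(1-t)^d}\ \le\ f_n(x)\ \le\ \Big(f(tx)+\frac{\varepsilon_n}{(1-t)^d}\Big)^{1/t}
\qquad(x\in\mathbb R^d,\ 0<t<1).
\tag{$*$}
$$
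The two halves are the same inequality, with the roles of $f$ and $f_n$ exchanged. They hold at every point, whatever its position relative to the support. Each of the separate arguments in [SHD] then becomes a choice of $t$.

| Task | In [SHD] | Here |
|---|---|---|
| Convergence at interior points | Lemmas 3.1, 3.2, 4.1 | $t\to1$ |
| Convergence at the other continuity points | Lemma 4.2 | the same |
| Uniform decay at infinity | Lemmas 3.1, 3.3 | $t=1/2$ |
| Weighted tail bound | Lemma 4.3 and part (i) | $t=R/\lVert x\rVert$ |

The proof needs no prior upper bound on log-concave densities and no convergence theorem for concave functions.

**Credit for ideas.** Our lemma combines two known observations. The first is that a log-concave function which is large at a point and on a ball is large on the cone between them; see [SHD, Lemma 4.2] and the proof of [CS, Proposition 2(c)]. The second is that it is small on a ball tangent to a supporting hyperplane of a level set. Eldan and Klartag [EK, Section 3] use this for Gaussian deconvolution, and [CS] has a related half-ball argument. The simplification comes from applying the two observations to *different functions on the same ball*. Deducing exponential decay from a bound on one sphere is standard, and appears in [SHD] and [CS].

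## 3. The proof

Besides the portmanteau theorem and dominated convergence, we use two textbook facts.

**(F1)** If $C\subset\mathbb R^d$ is convex and $y\notin C$, there is a unit vector $u$ such that $u\cdot(z-y)\le0$ for all $z\in C$ [R, Theorem 11.3].

**(F2)** A log-concave function $f$ is continuous almost everywhere. Indeed, it is continuous off the boundary of the convex set $\{f>0\}$ [R, Theorem 10.1], and this boundary is a null set [L].

For integrable $g,h$, put
$$\Delta(g,h)=\sup\Big\{\Big|\int_B(g-h)\Big| : B\text{ a ball of radius at most }1\Big\}.$$

**Lemma.** *Let $g,h$ be integrable and log-concave, with $g\ge1$ on $B(0,2r)$, where $0<r\le1$. Then for all $x\in\mathbb R^d$ and $0<t<1$,*
$$g(x)^t\le h(tx)+\frac{\Delta(g,h)}{(1-t)^d\,|B(0,r)|}.$$

*Proof.* Let $s=(1-t)r$. Every point of $B(tx,2s)$ has the form $tx+(1-t)y$ with $y\in B(0,2r)$, so
$$g\ge g(x)^t\quad\text{on }B(tx,2s).\tag{1}$$
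The convex set $\{h>h(tx)\}$ does not contain $tx$. With $u$ as in (F1), it therefore misses the ball $B=B(tx+su,s)\subset B(tx,2s)$. Hence $g-h\ge g(x)^t-h(tx)$ on $B$. Integrate over $B$. ∎

### Step 0: $\Delta(f_n,f)\to0$

This is standard and does not involve log-concavity; we include the argument. Spheres are $P$-null, so $P_n(B)\to P(B)$ for each fixed ball $B$. We must show that $P_n(B_n)-P(B_n)\to0$ for any balls $B_n=B(z_n,s_n)$ with $s_n\le1$. By passing to subsequences, we may assume that $s_n\to s$, and that $z_n\to z$ or $\|z_n\|\to\infty$.

In the first case, for each $\eta>0$ we eventually have $B(z,s-\eta)\subset B_n\subset B(z,s+\eta)$. So both probabilities tend to $P(B(z,s))$. In the second case, $B_n$ eventually misses any fixed ball, so both tend to $0$.

### Step 1: proof of $(*)$

Let $A$ be sublinear. Expanding $x$ in the standard basis gives $A(x)\le K\|x\|$ for some $K>0$, and subadditivity then gives $|A(x)-A(y)|\le K\|x-y\|$. So a translation changes $e^A$ by a factor bounded above and away from zero. Statements (i) and (ii) and the conclusion of Step 0 are therefore unaffected if we translate all the densities by the same vector and multiply them by the same positive constant.

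By (F2), $f$ is positive and continuous at some point. We may thus assume that
$$f\ge4\quad\text{on }B(0,4r)\qquad\text{for some }r\in(0,1].$$
Put $\varepsilon_n=\Delta(f_n,f)/|B(0,r)|$, which tends to $0$.

The Lemma with $(g,h)=(f,f_n)$, at the point $x/t$, is the left half of $(*)$. For $t=1/2$ it gives
$$f_n\ge2-2^d\varepsilon_n\ge1\quad\text{on }B(0,2r)$$
for all large $n$. For these $n$, the Lemma applies with $(g,h)=(f_n,f)$, and this is the right half of $(*)$.

Taking $g=h=f$ shows that $(*)$ also holds with $f$ in place of $f_n$ and $0$ in place of $\varepsilon_n$.

### Step 2: proof of (i)

First, $f$ vanishes at infinity. Indeed, (1) with $t=1/2$ gives
$$f(x)^{1/2}\,|B(0,r)|\le\int_{B(x/2,\,r)}f\ \longrightarrow\ 0\qquad(\|x\|\to\infty).$$

Let $S$ be a closed set of continuity points of $f$. We must show that $f_n(x_n)-f(x_n)\to0$ for any points $x_n\in S$. By passing to subsequences, we may assume that $\|x_n\|\to\infty$ or $x_n\to x\in S$.

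If $\|x_n\|\to\infty$, then $f(x_n)\to0$, and $(*)$ with $t=1/2$ gives
$$f_n(x_n)\le\big(f(x_n/2)+2^d\varepsilon_n\big)^2\to0 .$$

If $x_n\to x\in S$, let $t_n\to1$ so slowly that $\varepsilon_n/(1-t_n)^d\to0$. The points $x_n$, $t_nx_n$ and $x_n/t_n$ all tend to $x$, where $f$ is continuous. So $f(x_n)$ tends to $f(x)$, and so do both bounds for $f_n(x_n)$ in $(*)$. This proves (i).

### Step 3: proof of (ii)

Choose $R>0$ such that $e^Af\le1/4$ on the sphere of radius $R$ about $0$. Given $x$ with $\|x\|\ge2R$, take $t=R/\|x\|\le1/2$. Since $tA(x)=A(tx)$ and $\|tx\|=R$, the right half of $(*)$ gives
$$\big(e^{A(x)}f_n(x)\big)^t\le e^{A(tx)}\big(f(tx)+2^d\varepsilon_n\big)\le\tfrac14+2^de^{KR}\varepsilon_n\le\tfrac12$$
for all $n\ge N$, where $N$ does not depend on $x$. The same bound holds for $f$. Thus
$$e^{A(x)}\max\{f_n(x),f(x)\}\le2^{-\|x\|/R}\qquad(\|x\|\ge2R,\ n\ge N).\tag{2}$$
Since $e^A$ is locally bounded, it follows that $\int e^Af<\infty$.

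By (i) and (F2), $f_n\to f$ almost everywhere. As $\int f_n=\int f$, dominated convergence gives $\int|f_n-f|=2\int(f-f_n)_+\to0$ (Scheffé's lemma). Finally, for $\rho\ge2R$ and $n\ge N$, (2) gives
$$\int e^A|f_n-f|\le e^{K\rho}\int|f_n-f|+\int_{\|x\|\ge\rho}2^{-\|x\|/R}\,dx .$$
Let $n\to\infty$ and then $\rho\to\infty$. This proves (ii), and the Theorem. ∎

## 4. Two consequences

The same estimates recover the result of [SHD] on moments and Laplace transforms, and they give a rate of convergence. We keep the assumptions of the Theorem.

**Corollary 1** ([SHD, Theorem 2.3]). *Let $\theta\in\mathbb R^d$. If $\int e^{\theta\cdot x}f\,dx<\infty$, then for every polynomial $\Pi$,*
$$\int e^{\theta\cdot x}|\Pi|\,f\,dx<\infty\qquad\text{and}\qquad\int e^{\theta\cdot x}|\Pi|\,|f_n-f|\,dx\to0 .$$
*Otherwise $\int e^{\theta\cdot x}f_n\,dx\to\infty$.*

*Proof.* In the first case, $e^{\theta\cdot x}f(x)$ is a multiple of a log-concave density. It therefore vanishes at infinity, as shown at the start of Step 2. By (2) with $A(x)=\theta\cdot x$, it decays exponentially. So (ii) applies to $A(x)=\theta\cdot x+a\|x\|$ for some $a>0$, and $|\Pi(x)|$ is at most a constant times $e^{a\|x\|}$. The second case follows from Fatou's lemma, since $f_n\to f$ almost everywhere. ∎

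**Corollary 2.** *For every compact subset $S$ of the interior of $\{f>0\}$,*
$$\sup_S|f_n-f|=O\big(\Delta(f_n,f)^{1/(d+1)}\big).$$
*The exponent cannot be increased in general.*

*Proof.* On a compact neighbourhood of $S$, the concave function $\log f$ is bounded and Lipschitz [R, Theorem 10.4]. Take $1-t=\varepsilon_n^{1/(d+1)}$ in $(*)$, so that $\varepsilon_n/(1-t)^d=1-t$. Both bounds are then $f(x)+O(1-t)$, uniformly on $S$. (If $\varepsilon_n=0$, let $t\to1$ instead.)

For sharpness, take the probability densities $f(x)=ce^{-\|x\|}$ and $f_n(x)=c_ne^{-\max(\|x\|,1/n)}$. The two exponentials differ only on $B(0,1/n)$, and there by at most $1/n$. Hence $c_n=c+O(n^{-d-1})$ and
$$\Delta(f_n,f)\le\int|f_n-f|=O(n^{-d-1}),$$
whereas $f(0)-f_n(0)\sim c/n$. ∎

## References

Numbered results are cited from the arXiv versions where these exist.

[CFL] D. Cordero-Erausquin, M. Fradelizi and D. Langharst, *On a Santaló point for Nakamura–Tsuji's Laplace transform inequality*, arXiv:2409.05541.

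[CS] M. Cule and R. Samworth, *Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density*, Electron. J. Stat. 4 (2010), 254–270. arXiv:0908.4400.

[EK] R. Eldan and B. Klartag, *Pointwise estimates for marginals of convex bodies*, J. Funct. Anal. 254 (2008), 2275–2293. arXiv:0708.2513.

[HW] Q. Han and J. A. Wellner, *Approximation and estimation of s-concave densities via Rényi divergences*, Ann. Statist. 44 (2016), 1332–1359. arXiv:1505.00379.

[L] R. Lang, *A note on the measurability of convex sets*, Arch. Math. 47 (1986), 90–92.

[LSW] B. Li, C. Schütt and E. M. Werner, *Affine invariant maps for log-concave functions*, arXiv:2010.10889.

[MM] E. S. Meckes and M. W. Meckes, *On the equivalence of modes of convergence for log-concave measures*, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014. arXiv:1312.3094.

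[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[SHD] D. Schuhmacher, A. Hüsler and L. Dümbgen, *Multivariate log-concave distributions as a nearly parametric model*, Statistics & Risk Modeling 28 (2011), 277–295. arXiv:0907.0250.
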